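# On the Estimation of Latent Position Graphs with Arbitrary Positions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe a random graph whose edge probabilities decrease with the distances between $n$ unknown points of $\mathbb R^v$. We estimate these probabilities without assuming that the points are spread out in any way. For a neighborhood graph with random edge deletions and insertions, we obtain mean absolute error $n^{-1/2+\delta}$ in every dimension, in quasi-polynomial time, for every configuration and all but a negligible set of radii. For an arbitrary unknown link function, we obtain mean squared error $n^{-1/\max(v,2)+\delta}$ in polynomial time. A reduction from planted dense subgraph recovery gives conditional lower bounds with the same exponent $1/2$.

## 1 Introduction

Let $x_1,\dots,x_n\in\mathbb R^v$ be unknown points, and put $d_{ij}=\|x_i-x_j\|$. The data are independent Bernoulli variables $W=(W_{ij}:i<j)$ with means

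$$p_{ij}=\phi(d_{ij}),$$

where the link function $\phi:[0,\infty)\to[0,1]$ is non-increasing and unknown. Write $P=(p_{ij}:i<j)$ and $\|P\|_1=\sum_{i<j}|p_{ij}|$.

Arias-Castro, Channarond, Pelletier and Verzelen [3] estimate the $d_{ij}$ by graph distances, when the points fill a convex set and $\phi$ has small support. They list both requirements as limitations. They also observe that $P$ contains everything the graph can reveal about the positions.

For a general configuration the distances are not identifiable, but $P$ still is. We ask how accurately it can be estimated by an efficient algorithm. The points may be clustered at many scales, or lie on curves, lattices or fractals.

### 1.1 Related work

Later work on distance recovery has sharpened the bounds of [3] and extended them to other spaces. It relies on uniformly distributed points [8] or on lower bounds for the mass of balls [14]. The neighborhood graph with deleted and inserted edges is studied by Parthasarathy et al. [16], also under conditions on the sampling distribution.

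For arbitrary points, the difficulty is computational. There are only $e^{O(n\log n)}$ neighborhood graphs in a fixed dimension [20]. At a constant noise level, exhaustive search therefore recovers all but $O(n\log n)$ adjacencies; compare [18]. However, even recognizing a unit disk graph is NP-hard [6].

The standard efficient method is singular value thresholding [7, 21]. For Lipschitz links on a bounded domain, its mean squared error is $O(n^{-2/(v+2)})$ [21]. For arbitrary monotone links, the same analysis and the covering bound (9) below give $n^{-1/(v+1)}$, up to logarithms. Methods for monotone single-index matrices [12] assume a Lipschitz link. Methods based on margins face the obstacle that sign matrices realizable in a fixed dimension can have polynomially small margin in every realization [13].

### 1.2 Our contribution

Section 2 treats the noisy neighborhood graph, which [3] singles out as a case where graph distances fail. We show that the dimension can be removed from the exponent. To our knowledge, no algorithm running in time $\exp(n^{o(1)})$ was known to achieve a dimension-free exponent for arbitrary positions. We also give a conditional lower bound.

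Section 3 treats every link function in polynomial time. In the plane, the result determines the best polynomial-time exponent, assuming the planted clique conjecture. Section 4 states what remains open, and Section 5 contains the proofs.

### 1.3 The method

The main estimator repeatedly gives more weight to the pairs it predicts badly. It then extracts pieces of the weighted graph that have few large eigenvalues. Within a piece, each vertex carries a probability distribution over polynomially many candidate positions.

The key step is to divide these candidates into a *bounded* number of cells, adapted to the current distribution. If the prediction is still poor, one update from a polylogarithmic list moves the distributions toward the true cells. The cells are then recomputed, and an entropy argument bounds the number of updates.

We use Forster transforms [9, 10], weak regularity [1, 11, 15] and boosting. Claim 1 is a form of the homogeneous-pair property of [2]. Claim 2 adapts the decompositions of Arora, Barak and Steurer [4] and Steurer [19]. Combining few large eigenvalues with an entropy decrement goes back to Barak, Raghavendra and Steurer [5]. What we add is the use of adaptive cells to make the number of updates logarithmic in the number of candidates, and an implementation that tolerates noise down to the conjectured computational threshold.

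## 2 Simple setting

Consider the link function

$$\phi(d)=p\,\mathbb I\{d\le r\}+q\,\mathbb I\{d>r\},\qquad 0\le q<p\le1. \tag{1}$$

For an integer $b\ge1$, let $N_b$ be the number of pairs with $r<d_{ij}\le(1+n^{-b})r$.

**Theorem 1.** *Fix $v$, $b$ and $\delta>0$. There are a constant $C$ and a deterministic estimator $\hat P$, computable from $W$ in time $\exp((\log n)^C)$, with the following property. For $n\ge C$, any $x_1,\dots,x_n\in\mathbb R^v$ and any link (1), with probability at least $1-e^{-n}$,*

$$\|\hat P-P\|_1\le n^{\delta}\Big[\sqrt{n\|P\|_1}+n+(p-q)N_b\Big].$$

The estimator does not know $p$, $q$ or $r$. The last term is a condition on numerical precision. For every configuration, $N_b=0$ unless $\log r$ belongs to a set of Lebesgue measure at most $n^{2-b}$. It also vanishes if the points have integer coordinates and $r^2$ is an integer at most $n^b/3$.

When $N_b=0$ and the expected average degree $\bar d$ is at least 1, the relative error is $O(n^\delta/\sqrt{\bar d})$. For fixed known $p$ and $q$, thresholding $\hat P$ at $(p+q)/2$ recovers the noiseless graph up to $O(n^{3/2+\delta})$ pairs.

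*Remark 1.* The proof only uses that the noiseless graph is the sign pattern of inner products of polynomially bounded integer vectors of fixed dimension. Subject to that precision, it also covers spherical and hyperbolic neighborhood graphs and intersection graphs of balls with different radii.

We turn to lower bounds. In the *planted dense subgraph* model, a uniformly random set of $k$ nodes has edge probability $p$, and all other pairs have edge probability $q$.

**Theorem 2.** *Let $n\ge2k$ and $k(p-q)^2\ge Cp\log n$, with $C$ a large absolute constant. Suppose an estimator satisfies*

$$\mathbb E\|\hat P-P\|_1\le(p-q)nk/2000$$

*for the link (1) with $r=1$ and all $x_1,\dots,x_n\in\{2,4,\dots,2n\}$. Consider the planted dense subgraph model on $N=n-(\lfloor n/2k\rfloor-1)k\ge n/2$ nodes. One call to the estimator and polynomial extra time find, with probability at least $0.8$, a set of $k$ nodes containing $90\%$ of the planted set.*

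Take $(p,q)=(1,1/2)$. The planted clique conjecture then rules out error $n^{3/2-\delta}$ in polynomial time, already on the line. It does not rule out quasi-polynomial algorithms.

Now take $p=2q=n^{-a}$ with $0<a<1$. Theorem 1 gives error $O(n^{3/2+\delta}\sqrt p)$. Error $n^{3/2-\delta}\sqrt p$, for small $\delta$, would recover a planted set polynomially smaller than the conjectured threshold $\sqrt{nq}/(p-q)$. The low-degree bounds of Schramm and Wein [17] suggest that this takes time $\exp(n^{\Omega(1)})$. Under that conjecture, the exponent in Theorem 1 is optimal among quasi-polynomial algorithms, in every dimension.

## 3 General setting

The next result needs no condition on the link, the positions or their precision.

**Theorem 3.** *Fix $\delta>0$. There is a randomized polynomial-time estimator such that, for every $v$, every non-increasing $\phi$ and all $x_1,\dots,x_n\in\mathbb R^v$,*

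$$\frac1{n^2}\,\mathbb E\sum_{i<j}(\hat p_{ij}-p_{ij})^2\le C(v,\delta)\,n^{-1/\max(v,2)+\delta}.$$

If $P$ takes values in $\{1/2,1\}$, rounding an estimator to these values gives an $\ell_1$ error at most 8 times its squared error. By Theorem 2 and the planted clique conjecture, the best exponent attainable in polynomial time for $v\le2$ is therefore exactly $1/2$.

## 4 Discussion

The natural goal is mean squared error $n^{-1/2+\delta}$ for every link and every dimension, in polynomial time. We fall short of it in three ways.

1. Theorem 1 takes quasi-polynomial time, because each piece may have polylogarithmically many large eigenvalues.
2. Theorem 1 contains the term $N_b$, because the candidate positions come from a grid.
3. For general links and $v\ge3$, Theorems 2 and 3 leave a gap. The proof of Theorem 1 uses that, with two link values, the weight of a badly predicted pair is an affine function of $p_{ij}$. This fails with three values.

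Our estimators return $P$, and do not return positions.

## 5 Proofs

### 5.1 Proof of Theorem 1

We may assume that $1/\delta$ is an integer larger than 1, and we take $n$ large. We write $\langle X,T\rangle=\sum X_{ij}T_{ij}$. Let $\operatorname{sgn}t=1$ if $t>0$, and $-1$ otherwise. The $n$ rows and $n$ columns are treated as $2n$ distinct *vertices*. Data, weights, predictions and tests are set to zero outside $\{i<j\}$.

Call $Q$ a *Gram matrix* if $Q_{ij}=\langle a_i,a'_j\rangle$ for vectors of norm at most 1. Let $\|X\|_*$ be the maximum of $\langle X,Q\rangle$ over Gram matrices. Let $\|X\|_\square$ be the maximum over rank-one matrices with entries $\pm1$. We use three known results.

- **Grothendieck's inequality.** $\|X\|_*\le2\|X\|_\square$.
- **Alon–Naor [1].** For an absolute constant $\kappa\in(0,1)$, a deterministic polynomial-time algorithm finds a rank-one sign matrix $Q$ with $\langle X,Q\rangle\ge\kappa\|X\|_\square$.
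- **Forster transform [9, Theorem 1.4].** Given a finite set of nonzero vectors in $\mathbb Z^D$, a deterministic polynomial-time algorithm finds a nonzero subspace $U$ containing at least a fraction $\dim U/D$ of them, and an invertible linear map $A:U\to U$. The second moment matrix of $Az/\|Az\|$, over the given vectors in $U$, is within any prescribed constant of $I_U/\dim U$ in operator norm.

The last result also applies to multisets, since copies can be made distinct by positive integer scaling.

Put $D=v+2$. Let $\mathcal Z$ be the set of nonzero vectors of $\mathbb Z^D$ with entries at most $n^{2b+5}$ in absolute value.

**Discretization.** Scale so that $r=1$. Join points at distance at most 2, and translate the $l$-th connected component so that it contains $(5nl,0,\dots,0)$. This changes neither $P$ nor $N_b$, and now $\|x_i\|\le7n^2$.

Let $M_0=4vn^b$, and let $y_i$ be an integer point nearest to $M_0x_i$. Define

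$$z_i=\big((M_0+2v)^2+1-\|y_i\|^2,\;2y_i,\;-1\big),\qquad z'_j=\big(1,\;y_j,\;\|y_j\|^2\big).$$

These vectors lie in $\mathcal Z$. Set $H_{ij}=\operatorname{sgn}\langle z_i,z_j'\rangle$. Then $H_{ij}=1$ exactly when $\|y_i-y_j\|/M_0\le1+n^{-b}/2$. Rounding changes distances by at most $n^{-b}/4$, so $H$ describes the neighborhood graph on all but at most $N_b$ pairs.

Most of the proof is a deterministic algorithm that recovers $H$ from a noisy version $Y$.

For nonempty $C,C'\subset\mathcal Z$, let $\chi(C,C')$ be the value of $\operatorname{sgn}\langle z,z'\rangle$ if this sign is constant on $C\times C'$. In all other cases let $\chi(C,C')=0$.

**Claim 1.** *There are constants $K,c_0>0$, depending only on $D$, and a deterministic rule assigning to each rational probability measure $\mu$ on $\mathcal Z$ a partition into $K$ possibly empty cells, with the following property. For any $\mu,\mu'$, the pairs of cells with $\chi\ne0$ have $\mu\otimes\mu'$-measure at least $c_0$. The rule takes time polynomial in $n$ and the common denominator of $\mu$.*

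*Proof.* The Forster transform gives $U$ with $\mu(U)\ge1/D$. Conditionally on $U$, the vector $\hat z=Az/\|Az\|$ has second moment at least $I_U/(2D)$. Let $\mathcal Z\setminus U$ be one cell. Divide the remaining points according to the cube containing $\hat z$, in a fixed grid of cubes of diameter at most $1/(16D)$.

Let $U',A'$ be the corresponding objects for $\mu'$. There is a linear map $L$ with $\langle z,z'\rangle=\langle Az,LA'z'\rangle$ on $U\times U'$. If $L=0$, the sign is constant there and we are done. Otherwise rescale $L$ to have operator norm 1, which preserves signs.

Conditionally on $U\times U'$, the variable $\langle\hat z,L\hat z'\rangle$ lies in $[-1,1]$ and has second moment at least $1/(4D^2)$. Its absolute value is therefore at least $1/(4D)$ with probability at least $1/(8D^2)$. It varies by at most $1/(8D)$ on a pair of cells. So we may take $c_0=1/(8D^4)$. ∎

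**Claim 2.** *Fix $\tau\in(0,1)$. There is $R=(\log n)^{O(1)}$ with the following property. Given a nonzero nonnegative rational matrix $A$, one can find in polynomial time vertex-disjoint pieces $I_k\times J_k$, of masses $m_k=\sum_{I_k\times J_k}A_{ij}>0$, such that*

$$\sum_km_k\ge(2n)^{-\delta}\|A\|_1/32.$$

*On each piece, if $\pi,\pi'$ denote the marginals of $A/m_k$, every Gram matrix $Q$ satisfies*

$$\langle A/m_k,Q\rangle\le\tau+R\|Q\|_\pi,\qquad\text{where }\|Q\|_\pi^2=\sum\pi_i\pi'_jQ_{ij}^2. \tag{2}$$

*Proof.* View $A$ as a weighted bipartite graph. Let $m(V)$ be the fraction of its weight inside a vertex set $V$. Normalize the degrees to sum to 1, and give each vertex the weight $\omega(x)=\deg(x)+1/(2n)$. Define the *score* of $V$ as $m(V)/\omega(V)^{1+\delta}$.

We first show that a set $V$ with $m(V)>0$ either satisfies (2) or has a subset of higher score that we can find. Let $\pi$ be the normalized degree distribution of the graph induced on $V$. If $\pi(x)<\omega(x)/(2\omega(V))$, deleting $x$ increases $m/\omega$, hence the score. We may thus assume

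$$\omega(S)\le2\pi(S)\,\omega(V)\quad\text{for all }S\subset V. \tag{3}$$

Let $\Gamma$ be the random walk operator on $V$, acting on $L^2(\pi)$. Put $\rho_t=\operatorname{tr}\Gamma^{2t}$, $\gamma=\delta/8$ and $t_*=\lceil\gamma^{-1}\log\log(2n)\rceil$.

Suppose that some $t<t_*$ has $\rho:=\rho_t>2^{30/\delta}$ and $\rho_{t+1}\ge\rho^{1-\gamma}$. The densities $f_x=\Gamma^t(x,\cdot)/\pi(\cdot)$ satisfy $\mathbb E_\pi\|f_x\|^2=\rho_t$ and $\mathbb E_\pi\|\Gamma f_x\|^2=\rho_{t+1}$. Hence one of them, say $f$, satisfies

$$\|\Gamma f\|^2\ge\tfrac12\rho^{-\gamma}\big(\|f\|^2+\rho\big).$$

Let $u=f+\Gamma f$, so that $\mathbb E_\pi u=2$ and $\|u\|\le2\|f\|$. For a random edge $(x,y)$ we have $\mathbb E\,u(x)u(y)\ge2\|\Gamma f\|^2$. Writing this product as a minimum times a maximum, Cauchy–Schwarz gives

$$\mathbb E\min(u(x),u(y))^2\ge\Lambda:=\frac{2\|\Gamma f\|^4}{\|u\|^2}\ge\max\Big(\frac{\|u\|^2}{32\rho^{2\gamma}},\frac{\rho^{1-2\gamma}}8\Big).$$

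Let $S_h=\{u>h\}$. The left side equals $\int_0^\infty 2h\,m(S_h)/m(V)\,dh$. Since $m(S_h)/m(V)\le\pi(S_h)\le2/h$, the range $h\le\Lambda/8$ contributes at most $\Lambda/2$. Compare the rest with $\|u\|^2=\int2h\,\pi(S_h)\,dh$. This gives a nonempty $S=S_h$, with $h\ge\Lambda/8$, such that

$$\frac{m(S)}{m(V)}\ge\frac{\pi(S)}{64\rho^{2\gamma}},\qquad\pi(S)\le128\rho^{2\gamma-1}.$$

By (3), passing to $S$ multiplies the score by at least $2^{-15}\rho^{\delta(1-2\gamma)-2\gamma}\ge2^{-15}\rho^{\delta/2}>1$. We find such a set by trying all $t$, $x$ and level sets.

If there is no such $t$, then $\log\rho_t$ contracts by a factor $1-\gamma$ until $\rho_t\le2^{30/\delta}$. The sequence is non-increasing and $\rho_0\le2n$, so $\rho_{t_*}\le2^{30/\delta}$. Thus at most $R^2:=2^{30/\delta}\tau^{-2t_*}$ singular values exceed $\tau$.

Now split the singular value expansion of the kernel $A_{ij}/(m_k\pi_i\pi'_j)$ at $\tau$. The upper part has $L^2$ norm at most $R$, and contributes at most $R\|Q\|_\pi$. The lower part has operator norm at most $\tau$. Applied to each coordinate of the vectors defining $Q$, it contributes at most $\tau$ in total. This proves (2).

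To construct the pieces, start from the set of unused vertices, as long as it has $m\ge1/2$. Its score is at least $1/8$. Shrink it as above until (2) holds, and remove the resulting set $V$. Then $m(V)\ge(2n)^{-\delta}\omega(V)/8$. Each removal lowers the unused mass by at most $2\omega(V)$, so the removed sets have total $\omega$-weight at least $1/4$. ∎

**Parameters.** Take $\kappa$ rational and set

$$\theta=\kappa c_0/64,\qquad\lambda=\theta/K^2,\qquad\tau=\big(\theta/(24K^2)\big)^2.$$

Let $R$ be given by Claim 2, and set

$$R'=K^2R/\sqrt\tau,\qquad h_0=\lceil2R'^2/(\theta\lambda)\rceil,\qquad\zeta=1/\lceil64h_0/c_0\rceil,\qquad\ell=\lceil2\zeta^{-2}\log|\mathcal Z|\rceil+1.$$

The numbers $h_0$, $1/\zeta$ and $\ell$ are polylogarithmic in $n$. Finally let $s=1/\lceil n^\delta\log n\rceil$ and $t_{\max}=\lceil s^{-2}\log^3n\rceil$.

**A fixed family of tests.** For $f\in\{\pm1\}^K$, *tilting* $\mu$ by $f$ means multiplying $\mu$ by $1+\zeta f(\alpha)$ on its $\alpha$-th cell and normalizing. Call $\mu$ *admissible* if it arises from the uniform measure by at most $\ell$ tilts, with the cells recomputed after each tilt. The number of admissible measures and their denominators are at most $\exp((\log n)^{O(1)})$.

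Assign some of the vertices to disjoint groups, and give each an admissible measure $\mu_i$, with cells $C_{i\alpha}$. This defines a *predictor* $g$. If row $i$ and column $j$ share a group, then

$$g_{ij}=\sum_{\alpha,\alpha'}\mu_i(C_{i\alpha})\,\mu_j(C_{j\alpha'})\,\chi(C_{i\alpha},C_{j\alpha'}),$$

and otherwise $g_{ij}=0$. Let $\mathcal F$ be the set of matrices reachable from 0 by at most $t_{\max}$ entrywise updates

$$F\mapsto\frac{F+sg}{1+sgF},\quad\text{clipped to }[-1+n^{-2},\,1-n^{-2}], \tag{4}$$

where each $g$ is a predictor.

Let $\mathcal T$ consist of $\mathcal F$ and all matrices

$$T_{ij}=\tfrac12(1-\sigma F_{ij})\,\epsilon_i\epsilon'_j\,e_{ij},\qquad F\in\mathcal F,\quad\sigma,\epsilon_i,\epsilon'_j\in\{\pm1\}.$$

Here either $e\equiv1$, or $e_{ij}=\mathbb I\{i,j\text{ share a group and }\chi(C_i,C_j)=\sigma'\}$ for some grouping, some sign $\sigma'$, and some choice of one cell of an admissible measure at each vertex.

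The family $\mathcal T$ does not depend on the data. A predictor is described by $n(\log n)^{O(1)}$ bits, so $\log|\mathcal T|\le n^{1+3\delta}$.

Given an input matrix $Y$, define

$$\Delta=n+\max_{T\in\mathcal T}|\langle Y-H,T\rangle|.$$

For $F\in\mathcal F$ and $\sigma=\pm1$, define entrywise

$$G^\sigma=\tfrac14(1+\sigma H)(1-\sigma F),\qquad G=G^++G^-=\tfrac12(1-HF).$$

These matrices are nonnegative, and $G^+-G^-=GH$ entrywise. They are unknown. We observe the matrices $\hat G^\sigma$ and $\hat G$ obtained by replacing $H$ with $Y$.

**Claim 3.** *From $Y$ and $F\in\mathcal F$ one can compute, in quasi-polynomial time, a predictor $g$ with*

$$\langle GH,g\rangle\ge c_1n^{-\delta}\|G\|_1-C_1\Delta,$$

*where $c_1,C_1>0$ are constants.*

*Proof. Step 1: the pieces.* The tests with $e\equiv1$ give $\|\hat G-G\|_\square\le\Delta$. By semidefinite programming, find $A$ with entries in $[0,1]$ that minimizes $\|A-\hat G\|_*$ to within 1. Since $G$ is feasible, Grothendieck's inequality gives $\|A-G\|_*\le5\Delta$. In particular $\|A\|_1\ge\|G\|_1-5\Delta$. If $A=0$, return $g=0$. Otherwise apply Claim 2 to $A$.

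Let $\xi_k$ be the $*$-norm of $A-G$ on the $k$-th piece. Placing the vectors for different pieces in orthogonal subspaces shows that $\sum\xi_k\le5\Delta$. Also let

$$\eta_k=\sum_{\sigma,\sigma'}\max\Big|\sum_{I_k\times J_k}(\hat G^\sigma-G^\sigma)_{ij}\,\epsilon_i\epsilon_j'\,\mathbb I\{\chi(C_i,C_j)=\sigma'\}\Big|,$$

where the maximum is over signs and cells of admissible measures. For each $(\sigma,\sigma')$, the maximizers on the different pieces combine into a single test. Hence $\sum\eta_k\le2\Delta$.

Call a piece *good* if $\xi_k+\eta_k\le\tau m_k$. The other pieces have total mass at most $7\Delta/\tau$. In Steps 2 and 3 we fix a good piece $I\times J$ and let $\nu=G/m_k$ on it. The mass of $\nu$ is within $\tau$ of 1, and (2) gives

$$\langle\nu,Q\rangle\le2\tau+R\|Q\|_\pi\quad\text{for every Gram matrix }Q. \tag{5}$$

*Step 2: a short list of tilts.* A *state* assigns an admissible measure to each vertex of the piece. Given a state, define a matrix indexed by $(I\times[K])\times(J\times[K])$:

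$$M_{i\alpha,j\alpha'}=\frac1{m_k}\sum_\sigma G^\sigma_{ij}\,\mathbb I\{\chi(C_{i\alpha},C_{j\alpha'})=-\sigma\}.$$

This entry is $\nu_{ij}$ if the two cells contradict $H_{ij}$, and 0 otherwise. Define $\hat M$ in the same way from $\hat G^\sigma$. Then $\|\hat M-M\|_\square\le K^2\tau$. Extend $\|\cdot\|_\pi$ to such matrices by also summing over $\alpha,\alpha'$.

Let $\bar Q$ be an average of rank-one sign matrices. Each of its $K^2$ blocks is a Gram matrix. So is the entrywise square of a block, by taking tensor squares, and this square has $\pi$-norm at most $\|\bar Q\|_\pi$. Using $0\le M_{i\alpha,j\alpha'}\le\nu_{ij}$, the bound $|y|\le\sqrt\tau+y^2/\sqrt\tau$, and (5), we get

$$\langle\hat M,\bar Q\rangle\le K^2\big(\tau+4\sqrt\tau+R\|\bar Q\|_\pi/\sqrt\tau\big)\le\theta/4+R'\|\bar Q\|_\pi. \tag{6}$$

We decompose $\hat M$ greedily. Start from the residual $\hat M$, and apply the Alon–Naor algorithm to get a matrix $Q_l=f_lf_l'^{\top}$. If its inner product with the residual is below $\theta$, stop. Otherwise subtract $\lambda\pi_i\pi'_j(Q_l)_{i\alpha,j\alpha'}$ from each entry of the residual, and repeat.

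Suppose $h$ terms have been subtracted, and let $\bar Q$ be the average of $Q_1,\dots,Q_h$. Averaging the $h$ inequalities and using $\|Q_l\|_\pi^2=K^2$ gives

$$\langle\hat M,\bar Q\rangle\ge\theta+\tfrac\lambda2\big(h\|\bar Q\|_\pi^2-K^2\big)=\tfrac\theta2+\tfrac{\lambda h}2\|\bar Q\|_\pi^2.$$

With (6), this shows that the quadratic $\lambda hy^2/2-R'y+\theta/4$ has a real root. Hence $h\le h_0$. When the procedure stops,

$$\Big\|M-\lambda\sum_{l\le h}(\pi f_l)(\pi'f_l')^\top\Big\|_\square\le\theta/\kappa+K^2\tau\le c_0/32. \tag{7}$$

The *children* of the state are obtained in one of two ways. Either every row measure $\mu_i$ is tilted by $\sigma f_l(i,\cdot)$, or every column measure $\mu_j$ is tilted by $\sigma f_l'(j,\cdot)$, for one choice of $l$ and $\sigma=\pm1$. There are at most $4h_0$ children.

*Step 3: some child makes progress.* Let $g$ be the predictor of the state, and suppose that $\langle\nu H,g\rangle<c_0/2$. Put $a_{i\alpha}=\mu_i(C_{i\alpha})$ and $a^*_{i\alpha}=\mathbb I\{z_i\in C_{i\alpha}\}$. Define $a'$ and $a'^*$ likewise for the columns.

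The true cells never contradict $H$, so $a^{*\top}Ma'^*=0$. By Claim 1,

$$\langle\nu H,g\rangle\ge c_0(1-\tau)-2a^\top Ma',$$

so $a^\top Ma'\ge c_0/8$. Write $\langle f,a\rangle_\pi=\sum_{i,\alpha}\pi_if(i,\alpha)a_{i\alpha}$. Then (7) gives

$$\lambda\sum_{l\le h}\Big(\langle f_l,a\rangle_\pi\langle f'_l,a'\rangle_{\pi'}-\langle f_l,a^*\rangle_\pi\langle f'_l,a'^*\rangle_{\pi'}\Big)\ge c_0/16.$$

All four factors lie in $[-1,1]$. Hence, for some $l$ and $\sigma$,

$$\langle\sigma f_l,\,a^*-a\rangle_\pi\ge c_0/(32h_0)\ge2\zeta,$$

or the same holds for the columns.

Consider the potential

$$\Psi=\sum_i\pi_i\log\frac1{\mu_i(z_i)}+\sum_j\pi'_j\log\frac1{\mu_j(z'_j)}\ge0.$$

We have $y-y^2\le\log(1+y)\le y$ for $|y|\le1/2$. The corresponding child therefore lowers $\Psi$ by at least $2\zeta^2-\zeta^2=\zeta^2$.

At the uniform state, $\Psi=2\log|\mathcal Z|$. So the tree of depth $\ell$ rooted there contains a state with $\langle\nu H,g\rangle\ge c_0/2$. This tree has quasi-polynomial size.

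*Step 4: selection.* Build the tree on every piece, stopping each greedy decomposition after at most $h_0$ terms. Among its predictors and the zero predictor, choose one maximizing $\langle\hat G^+-\hat G^-,g\rangle$ on the piece.

A predictor is an average of matrices $(\chi(C_i,C_j))$. The criterion is therefore within $\eta_k$ of $\langle GH,g\rangle$ on the piece. Summing over the pieces,

$$\langle GH,g\rangle\ge\frac{c_0}2\Big(\sum_km_k-\frac{7\Delta}\tau\Big)-2\sum_k\eta_k.$$

Claim 2 and Step 1 complete the proof. ∎

**Claim 4.** *From $Y$ one can compute, in quasi-polynomial time, $F\in\mathcal F$ such that $\operatorname{sgn}F$ and $H$ differ on at most $n^{3\delta}\Delta$ pairs.*

*Proof.* Starting from $F=0$, apply (4) $t_{\max}$ times, with $g$ from Claim 3. Let

$$\Phi=\sum_{i<j}\log\frac2{1+H_{ij}F_{ij}}=\sum_{i<j}\log\frac1{1-G_{ij}}.$$

Because of the clipping, $\|G\|_1\le\Phi\le2\log(2n^2)\|G\|_1$.

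Before clipping, an update changes each summand by

$$\log\frac{1+sgF}{1+sgH}\le-\frac{2sGHg}{1+sHg}\le-2sGHg+4s^2G.$$

Clipping adds at most 1 to the sum.

Suppose that $\|G\|_1\ge n^{2\delta}\Delta$. Then $s^2\|G\|_1\ge1$, and Claim 3 gives $\langle GH,g\rangle\ge4s\|G\|_1$. So $\Phi$ decreases by at least $3s^2\|G\|_1\ge s^2\Phi/\log(2n^2)$. Initially $\Phi\le n^2$, and $t_{\max}$ such decreases would bring it below 1. Hence some iterate has $\|G\|_1<n^{2\delta}\Delta$.

Return the iterate minimizing $\sum\hat G_{ij}$. Since $F\in\mathcal T$, this criterion is within $\Delta/2$ of $\|G\|_1$. The returned iterate thus has $\|G\|_1\le(n^{2\delta}+1)\Delta$. Each wrong sign contributes at least $1/2$ to $\|G\|_1$. ∎

**Conclusion.** For each pair $q'<p'$ of multiples of $n^{-2}$ in $[0,1]$, apply Claim 4 to $Y=(2W-p'-q')/(p'-q')$. Form the candidate

$$q'+(p'-q')(1+\operatorname{sgn}F)/2.$$

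Let $\mathcal S$ be the set of sign matrices of differences between candidates. We return a candidate $\hat P$ minimizing $\max_{T\in\mathcal S}|\langle\hat P-W,T\rangle|$. This is Yatracos's minimum distance rule.

Both $\mathcal T$ and $\mathcal S$ lie in a fixed family of at most $\exp(3n^{1+3\delta})$ matrices with entries in $[-1,1]$. By Bernstein's inequality and a union bound, with probability at least $1-e^{-n}$, every member satisfies

$$|\langle W-P,T\rangle|\le E:=4n^{3\delta}\big(\sqrt{n\|P\|_1}+n\big). \tag{8}$$

Take $q'\le q$ and $p'\ge p$ within $n^{-2}$ of $q$ and $p$, and let $P'=q'+(p'-q')(1+H)/2$. Then $\|P-P'\|_1\le1+(p-q)N_b$ and $Y-H=2(W-P')/(p'-q')$. By Claim 4 and (8), the corresponding candidate $P_0$ satisfies

$$\|P_0-P'\|_1\le n^{3\delta}\big(n+2E+2\|P-P'\|_1\big).$$

Testing against $\operatorname{sgn}(\hat P-P_0)$ gives $\|\hat P-P_0\|_1\le2\|P_0-P\|_1+2E$. Together these bounds prove the theorem with a factor $O(n^{6\delta})$. Replace $\delta$ by $\delta/7$. ∎

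### 5.2 Proof of Theorem 2

Let $S$ be the planted set, and let $L=\lfloor n/2k\rfloor\ge n/(4k)$. Add $L-1$ disjoint blocks of $k$ new nodes. Draw each new edge with probability $p$ inside a block and $q$ otherwise. Permute all $n$ nodes at random and apply the estimator.

The resulting graph follows (1), with one position for each block and one for each remaining node. Given this graph and its $L$ blocks, $S$ is uniformly distributed among the blocks. Hence

$$\mathbb E\sum_{i\in S}\sum_{j\ne i}|\hat p_{ij}-p_{ij}|\le\frac2L\,\mathbb E\|\hat P-P\|_1\le\frac{(p-q)k^2}{250}.$$

With probability at least $0.9$, some $i\in S$ therefore has row error at most $(p-q)k/25$.

For each original node $i$, form a candidate set consisting of $i$ and the $k-1$ other original nodes with the largest $\hat p_{ij}$. When $i\in S$, each missed node of $S$ can be paired with an included outsider. Each such pair contributes at least $p-q$ to the row error. So some candidate contains at least $0.96k$ nodes of $S$.

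Return the candidate spanning the most edges. By Bernstein's inequality, with probability at least $0.9$, the edge counts of all $k$-sets are within $O(\sqrt{pk^3\log n}+k\log n)$ of their means. For large $C$ this is at most $(p-q)k^2/100$. The means for overlaps $0.96k$ and $0.9k$ differ by at least $(p-q)k^2/20$. The returned set thus has overlap at least $0.9k$. ∎

### 5.3 Proof of Theorem 3

We may assume $v\ge2$ and $\delta<1$. Add isolated nodes so that $n$ is a power of two. The set $\{i<j\}$ splits into $n/(2m)$ square blocks of side $m$, for $m=1,2,4,\dots,n/2$.

It suffices to bound the expected total squared error on a block of side $m$ by $O(m^{2-1/v+3\delta})$, then sum over blocks and rescale $\delta$. From now on $W$ and $P$ denote one block, whose side we call $n$ and may assume large. The symbol $\lesssim$ hides constants and powers of $\log n$.

The estimator clusters the rows hierarchically, and then thresholds each column in a Haar-type basis adapted to the hierarchy. We begin with two estimates obtained by classical arguments of Dudley.

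**Geometry of the rows.** Give the rows of $P$ the distance $n^{-1}\sum_j|p_{ij}-p_{i'j}|$. Let $j$ be a uniform column and $U$ be uniform on $[0,1]$. This distance is the probability that the set $\{x:\phi(\|x-x_j\|)>U\}$ contains exactly one of $x_i,x_{i'}$. The set is an open or closed ball, possibly empty or all of $\mathbb R^v$. An added column corresponds to the empty set.

If some rows are pairwise more than $\varepsilon$ apart, then $h=\lceil2\log n/\varepsilon\rceil$ independent such sets separate all of them with positive probability. But $h$ balls produce only $O(h^v)$ membership patterns. The added rows are all zero and require one more center. So for $\varepsilon\le1$,

$$\text{any set of rows has an }\varepsilon\text{-net of size}\ \lesssim\varepsilon^{-v}. \tag{9}$$

Let $S$ be a subset of size $N/B$ of a set of size $N$. Call a map $a$ from the whole set onto $S$ *balanced* if it fixes each point of $S$ and all its fibers have size $B$.

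**Claim 5.** *For any $N$ rows and a uniformly random $S$, the least average distance between a row and its image under a balanced map has expectation $\lesssim(B/N)^{1/v}$.*

*Proof.* Take $2^{-k}$-nets for $k\le k_0$, where $2^{k_0}\asymp|S|^{1/v}$. Map each row to the finest net, and each net to the next coarser one. This gives nested partitions with $\lesssim2^{kv}$ cells of diameter $O(2^{-k})$.

At level $k$, compare the cell masses under the uniform measures on all rows and on $S$. Their expected $\ell_1$ distance is $\lesssim(2^{kv}/|S|)^{1/2}$. Matching mass within cells, from fine to coarse, gives expected transport cost

$$\lesssim2^{-k_0}+\sum_{k\le k_0}2^{-k}(2^{kv}/|S|)^{1/2}\lesssim|S|^{-1/v}.$$

By the triangle inequality, an optimal transport may leave common mass in place. By integrality of the transportation problem, it may then be taken to be a balanced map. ∎

**The estimator.** Let $\tau^2=\lceil C_0\log n\rceil$, with $C_0$ a large absolute constant. Choose powers of two $1=g_0<\dots<g_L=n$ with $L\le\lceil1/\delta\rceil$ and $g_{l+1}/g_l\le2n^\delta$.

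At level $l$, the rows are partitioned into classes of size $g=g_l$. Put $B=g_{l+1}/g_l$, and let $W_c$ and $P_c$ be the mean rows of a class $c$. Choose a uniformly random set $S$ containing a fraction $1/B$ of the classes. Find a balanced map $a_l$ minimizing

$$\hat J(a)=\sum_{c,j}\min\big(g(W_c-W_{a(c)})_j^2,\ \tau^2\big).$$

This is a transportation problem. Merge each fiber to obtain level $l+1$.

Next form an orthonormal basis of $\mathbb R^n$ by a fixed rule. It contains the normalized constant vector. For each merged class, it also contains $B-1$ vectors that are supported on the class, constant on each child, and of sum zero.

Expand each column of $W$ in this basis, and keep the coefficients exceeding $\tau$ in absolute value. Transform back and clip to $[0,1]$.

Let $J(a)$ be $\hat J(a)$ with $P$ in place of $W$.

**Claim 6.** *There is an event depending only on $W$, of probability at least $1-n^{-2}$, on which at every level*

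$$J(a_l)\le64\min_aJ(a)+\Xi,\qquad\text{where }\Xi\lesssim n^{3/2+\delta}.$$

*Proof.* First fix the partition, $S$ and $a$. For $c\notin S$, write $\sqrt g(W_c-W_{a(c)})_j=y+\xi$, where $y$ is the mean. Then $|y+\xi|\le\sqrt n$, $\mathbb E\xi^2\le1/2$ and $\mathbb P(|\xi|>t)\le2e^{-t^2}$. We claim that

$$\tfrac1{64}\min(y^2,\tau^2)-n^{-2}\le\mathbb E\min\big((y+\xi)^2,\tau^2\big)-\mathbb E\xi^2\le\min(y^2,\tau^2). \tag{10}$$

The upper bound is immediate. If $|y|\le\tau/2$, truncation changes the second moment by at most $2ne^{-\tau^2/4}\le n^{-2}$. If $|y|>\tau/2$, then $|y+\xi|\ge\tau/4$ with probability at least $1/2$. The middle expression is then at least $\tau^2/32-1/2\ge\tau^2/64$.

The sum of the variances $\mathbb E\xi^2$ does not depend on $a$. Indeed, each class outside $S$ occurs once, and each class in $S$ occurs $B-1$ times.

Finally, group the terms of $\hat J(a)$ by fiber and column. This gives at most $n^2$ independent variables in $[0,B\tau^2]$. At each level there are at most $n^{2n}$ choices of partition, $S$ and $a$. Hoeffding's inequality bounds $|\hat J-\mathbb E\hat J|$ by $O(B\tau^2n^{3/2}\sqrt{\log n})$ for all of them simultaneously. Combining this with (10) proves the claim. ∎

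**Approximation error.** Condition on a matrix $W$ in this event, and take expectations over the sets $S$. Define

$$|X|_l=\Big(\sum_{i,j}\min(X_{ij}^2,\tau^2/g_l)\Big)^{1/2}.$$

This satisfies the triangle inequality and decreases with $l$. Let $P^l$ be obtained by replacing each row of $P$ with its class mean. Put $D_l=|P-P^l|_l$ and $J_l=J(a_l)$, so that $D_0=0$.

In each class $c$, choose a row $i_c$ minimizing

$$e_c=\sum_j\min\big(g(P_{i_c}-P_c)_j^2,\tau^2\big).$$

Then $\sum_ce_c\le D_l^2$. Since $\min(gy^2,\tau^2)\le\tau\sqrt g\,|y|$, every balanced map satisfies

$$J(a)\le3\sum_ce_c+3B\sum_{c\in S}e_c+3\tau\sqrt g\sum_c\|P_{i_c}-P_{i_{a(c)}}\|_1.$$

Apply Claim 5 to the $n/g$ chosen rows. For the best $a$, the last term has expectation

$$\lesssim\sqrt g\,(n^2/g)(gB/n)^{1/v}\lesssim n^{2-1/v+\delta},$$

where we used $v\ge2$. Claim 6 now gives

$$\mathbb EJ_l\lesssim\mathbb ED_l^2+n^{2-1/v+\delta}. \tag{11}$$

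Let $\tilde P^l$ have row $P_{a_l(c)}$ throughout each class $c$. Then $|P^l-\tilde P^l|_l^2=J_l$. Fix a fiber and a column $j$, and let $y_c=(P_c-P_{a_l(c)})_j$, with average $\bar y$ over the fiber. We have

$$\min(gB\bar y^2,\tau^2)\le\sum_c\min(gy_c^2,\tau^2).$$

Summing gives $|\tilde P^l-P^{l+1}|_{l+1}^2\le J_l$. Hence $D_{l+1}\le D_l+2\sqrt{J_l}$. The number of levels is bounded, so (11) yields $\mathbb EJ_l\lesssim n^{2-1/v+\delta}$ for all $l$.

The $B-1$ coefficients of $P$ attached to the same fiber and column have sum of squares at most $g\sum_cy_c^2$. Their squares, truncated at $\tau^2$, therefore sum to at most $B\sum_c\min(gy_c^2,\tau^2)$. If $\beta$ ranges over all coefficients of $P$, we obtain

$$\mathbb E\sum_\beta\min(\beta^2,\tau^2)\le n\tau^2+2n^\delta\sum_l\mathbb EJ_l\lesssim n^{2-1/v+2\delta}. \tag{12}$$

**Noise.** The basis depends on $W$, but there are at most $n^{Ln}$ possible hierarchies. Apply Hoeffding's inequality over a $1/2$-net of the unit sphere in each subspace spanned by coefficients. With probability at least $1-n^{-2}$, for every hierarchy and every $k$, any $k$ coefficients of $W-P$ have sum of squares at most $C'(k+Ln)\log n$. Here $C'$ is an absolute constant.

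If $C_0\ge8C'$, at most $Ln$ noise coefficients exceed $\tau/2$ in absolute value. Their total contribution to the squared error is $\lesssim n$. Every other coefficient $\beta$ is estimated with squared error at most $9\min(\beta^2,\tau^2)$.

Clipping does not increase the error, and the two exceptional events contribute at most 2 to its expectation. With (12), the expected squared error on the block is $\lesssim n^{2-1/v+2\delta}$, as required. ∎
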